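\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{theor}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\G}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\lm}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\bQ}{{\mathbf Q}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\di}{{\rm diag}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\col}[2]{\begin{pmatrix}#1\\#2\end{pmatrix}}

\begin{document}

\title{\bf Stable bundles on solenoidal and perfectoid projective lines
and the failure of Birkhoff factorization}
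\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that all invertible matrices over the Wiener algebra of a linearly
ordered abelian group admit a Birkhoff factorization if and only if the group
is cyclic. For the group $\bQ$ this disproves Verjovsky's solenoidal
Birkhoff--Grothendieck conjecture. Much more than splitting fails. On the
solenoidal and on the perfectoid projective line we construct
infinite-dimensional families of stable bundles without sections, in every
rank $n\geq2$ and every degree. We also show that the category of bundles
contains the finite-dimensional modules over any finitely generated free
algebra as a full subcategory.
\end{abstract}

\section{Introduction}

An invertible matrix function on the circle with absolutely convergent Fourier
series can be written as
\begin{equation}\label{fact}
G=G_+\,\di(z^{\kappa_1},\ldots,z^{\kappa_n})\,G_-,
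\end{equation}
where $G_+^{\pm1}$ contain only nonnegative and $G_-^{\pm1}$ only nonpositive
powers of $z$ \cite{Bi,GK}. This factorization underlies the theory of
Wiener--Hopf systems and of loop groups. Its geometric form is the splitting of
vector bundles on the projective line \cite{Gr}.

Formula (\ref{fact}) makes sense when the exponents belong to any linearly
ordered abelian group $\G$, and one asks for which $\G$ it remains true; see
\cite{MRSW} and the open problems in \cite{BRS2}. Karlovich and Spitkovsky
found nonfactorable almost periodic matrices with incommensurable frequencies
(see \cite{BKS}). For $\G\supset\bZ^3$ the factorable matrices are not even
dense \cite{BRS1}. Neither result applies to subgroups of $\bQ$, where every
invertible matrix is a limit of periodic, hence factorable, ones. For $\G=\bQ$
the matrices define bundles on the solenoidal (or adelic) projective line, the
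inverse limit of ${\mathbf P}^1$ under the maps $z\mapsto z^m$. Verjovsky
\cite{V} proved factorization there in the scalar, small-norm, ordered
triangular and pro-algebraic cases. He conjectured that it always holds, in
analogy with the classification of bundles on the Fargues--Fontaine curve. On
the perfectoid projective line, the nonarchimedean version of the same inverse
limit, Kedlaya has given a bundle which is not a sum of line bundles
\cite[Lecture 3]{Ke}; see also \cite[\S7]{Be}.

In this paper we settle the factorization problem for all ordered groups:
(\ref{fact}) holds for every $G$ exactly when $\G$ is cyclic
(Theorem \ref{t2}). The essential case is that of a dense subgroup of $\bR$,
for instance $\bQ$. For these groups, and for the perfectoid line, we prove
considerably more than non-splitting (Theorem \ref{t1}). There are stable
bundles of every rank $n\geq2$ and every degree, and they depend on infinitely
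many parameters. They can be chosen without sections, however large the
degree, so there is no Riemann--Roch inequality. Finally, every
finite-dimensional algebra is the endomorphism algebra of a bundle. To our
knowledge these three statements are new in the perfectoid case as well.

Our bundles are extensions of one split bundle by another. The extension class
comes from a rapidly convergent series of simple fractions in the variables
$z^{\ve_k}$, where $\sum\ve_k$ is small. Since the exponents are not integers,
any number of the denominators can be cleared at a bounded cost in degree.
This forces a section to vanish at all the poles. The poles accumulate, so the
section is zero. Isolating one pole of a rapidly convergent series is a
classical device in the theory of Borel series (see \cite{RS}). The test for
stability by exterior powers is that of Hoppe \cite{Ho}.

\section{Bundles and double cosets}

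{\bf 1.} Until Section 5, $\G$ is a dense subgroup of $\bR$. By a polynomial we
mean a finite sum $u=\sum_{\ga\in\G}u_\ga z^\ga$ with coefficients in a field
$K$. Let $A$ be the completion of the ring of polynomials in one of the
following three cases.
\begin{itemize}
\item[(W)] $K=\bC$ and $\|u\|=\sum|u_\ga|$. This is the Wiener algebra.
\item[(C)] $K=\bC$ and $\|u\|=\sup_{x\in\bR}|u(x)|$, where
$z^\ga=e^{i\ga x}$. This is the algebra of almost periodic functions with
frequencies in $\G$, that is, of continuous functions on the compact dual
group.
\item[(P)] $K$ is a perfectoid field of residue characteristic $p$,
$\G=\bZ[1/p]$ and $\|u\|=\max|u_\ga|$.
\end{itemize}
In each case $A$ is a commutative Banach algebra. The coefficients $u_\ga$
depend continuously on $u\in A$ and determine it. The {\it spectrum} of $u$ is
the set of $\ga$ with $u_\ga\neq0$. For an interval $I$ let $A_I$ be the space
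of elements with spectrum in $I$. The polynomials in $A_I$ are dense in it; in
case (C) this is the Bochner--Fej\'er approximation. Therefore
$A_IA_J\subset A_{I+J}$. We put
$$
A_+=A_{[0,\infty)},\qquad A_-=A_{(-\infty,0]},
$$
so that $A_+\cap A_-=K$. The spectrum of a matrix is the union of the spectra
of its entries.
\bigskip

{\bf 2.} A {\it bundle} $E_G$ of rank $n$ is given by a transition matrix
$G\in\GL_n(A)$. In case (C) we still require the entries of $G$ to lie in the
Wiener algebra. Thus (C) has the same bundles as (W) and allows more morphisms.
A {\it morphism} $E_G\to E_{G'}$ is a pair of matrices $\Phi_\pm$ over $A_\pm$
such that
\begin{equation}\label{mor}
\Phi_+G=G'\Phi_-.
\end{equation}
Two bundles are isomorphic when their matrices define the same point of
$$
\GL_n(A_+)\backslash\GL_n(A)/\GL_n(A_-).
$$
In case (P) we obtain all vector bundles on the perfectoid projective line,
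since vector bundles on the perfectoid disc are trivial \cite{DH}.

Sums, tensor products and exterior powers are formed on the transition
matrices. For $\lm\in\G$ let $\cO(\lm)$ be the bundle with $G=z^\lm$, and let
$\cO=\cO(0)$. A morphism $\cO(\lm)\to E_G$ is a pair of columns $s_\pm$ over
$A_\pm$ with
\begin{equation}\label{sec}
z^\lm s_+=Gs_-.
\end{equation}
For $\lm=0$ it is called a section. Comparing spectra, we see that
$\Hom(\cO(\lm),\cO(\mu))=0$ for $\lm>\mu$. The factorization (\ref{fact}) says
that $E_G\simeq\bigoplus\cO(\kappa_i)$.

We shall use the known scalar case of (\ref{fact}): every bundle of rank one is
isomorphic to $\cO(d)$ for a unique $d\in\G$ (see \cite{BKS} for $K=\bC$ and
\cite{DH} for (P)). The degree of a bundle $E$ of rank $n$ is defined by
$\Lambda^nE\simeq\cO(\deg E)$. We call $E$ {\it stable} if
$$
\frac{\deg F}{r}<\frac{\deg E}{n}
$$
whenever $F$ is a bundle of rank $0<r<n$ and $\Phi:F\to E$ is a morphism with
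$\Lambda^r\Phi\neq0$. Note that $F$ need not be a subbundle. Since
$\Lambda^r\Phi$ maps $\cO(\deg F)$ to $\Lambda^rE$, a sufficient condition for
stability is
\begin{equation}\label{hoppe}
\Hom(\cO(\lm),\Lambda^rE)=0\quad\mbox{for }0<r<n,\quad
\lm\geq\frac rn\deg E.
\end{equation}
\bigskip

{\bf 3.} Elements with bounded spectrum can be evaluated away from $|z|=1$.
They form a subalgebra $B\subset A$. If $K=\bC$, put $\varpi=1/2$. In case (P)
let $\varpi\in K$, $0<|\varpi|<1$, be an element with a fixed compatible system
of $p$-power roots. In all cases $\varpi^{t\ga}$ is defined for $t,\ga\in\G$.

\begin{prop}\label{ev}
For $t\in\G$ there are $K$-algebra homomorphisms $e_t:B\to K$ with
$e_t(z^\ga)=\varpi^{t\ga}$ and the following properties.

{\rm(i)} For given $t$ and $L,\rho>0$ there is a constant $C$ such that
$$
|e_t(g)|\leq C\|g-h\|\qquad\mbox{for all }g\in A_{[0,L]},\
h\in A_{(-\infty,-\rho]}.
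$$

{\rm(ii)} If $u\in B$ and $e_t(u)=0$ for infinitely many $t$ in a bounded
interval, then $u=0$.
\end{prop}
{\it Proof.} In cases (W) and (P) put $e_t(u)=\sum u_\ga\varpi^{t\ga}$. This is
a homomorphism, and it is bounded on $A_I$ for each bounded $I$. The spectra of
$g$ and $h$ are disjoint, so $\|g\|\leq\|g-h\|$ and (i) follows.

In case (C) take $\psi\in C_c^\infty(\bR)$ and write
$$
\psi(\ga)\varpi^{t\ga}=\int_\bR e^{i\ga x}k_t(x)\,dx,\qquad k_t\in L^1(\bR).
$$
The functional $u\mapsto\int u\,k_t\,dx$ is bounded on $A$ and sends $z^\ga$ to
$\psi(\ga)\varpi^{t\ga}$. If $\psi=1$ on $I$, we take its restriction to $A_I$
as $e_t$. By the density of polynomials, $e_t$ is independent of $\psi$ and
multiplicative. To obtain (i), choose $\psi=1$ on $[0,L]$ and $\psi=0$ on
$(-\infty,-\rho]$.

Let us prove (ii) for $K=\bC$. The definition of $e_t$ makes sense for all
complex $t$, and its norm on $A_I$ is locally bounded in $t$. Hence $e_t(u)$ is
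a locally uniform limit of exponential polynomials in $t$, and so it is entire.
Its zeros have a finite limit point, so it vanishes identically. Its value at
$t=-ix/\log2$ is $u(x)$. Thus $u=0$.

In case (P) suppose that $u\neq0$. For $t$ in the given interval and $\ga$ in
the spectrum of $u$ we have $M^{-1}\leq|\varpi|^{t\ga}\leq M$ with some $M$.
The maximum of $|u_\ga||\varpi|^{t\ga}$ over $\ga$ can be attained only at the
finitely many $\ga$ with $|u_\ga|\geq M^{-2}\|u\|$. Two of these give equal
values for at most one $t$. So for all but finitely many $t$ the maximum is
attained only once, and then $e_t(u)\neq0$. $\Box$

\section{Extensions with accumulating poles}

{\bf 1.} Fix a positive $\ell\in\G$ and a real number $\de$ with
$0<2\de<\ell$. Since $\G$ is dense, there are distinct positive
$\ve_1,\ve_2,\ldots\in\G$ with $\sum\ve_k\leq\de$. Put
$$
w_k=\varpi^{-\ve_k^2}z^{\ve_k},\qquad q_k=1-w_k,\qquad
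Q_N=q_1\cdots q_N,\qquad Q_{N,k}=Q_N/q_k\quad(k\leq N).
$$
We write $u[j]$ for $e_{\ve_j}(u)$ and apply this notation to matrices
entrywise. Since $w_k[j]=\varpi^{\ve_k(\ve_j-\ve_k)}$,
\begin{equation}\label{zeros}
q_k[j]=0\quad\mbox{if and only if}\quad j=k.
\end{equation}

Let $m_k\geq0$ be the largest integer with $m_k\ve_k<\ell$, and let
$$
\theta_k=w_k^{-1}+w_k^{-2}+\ldots+w_k^{-m_k}.
$$
This is the part of the expansion of $-1/q_k$ at infinity with spectrum in
$(-\ell,0)$. It satisfies
\begin{equation}\label{geom}
q_k\theta_k+1=w_k^{-m_k},\qquad -m_k\ve_k\leq\ve_k-\ell.
\end{equation}

In the next two formulas the norm is the Wiener norm whenever $K=\bC$; it
dominates the norm of case (C). By (\ref{zeros}) the number
$$
D_N=\max_{k\leq N}\ \max\bigl\{1,\ \|Q_N\|,\ \|Q_{N,k}\|,\
|Q_{N,k}[k]|^{-1}\bigr\}
$$
is finite. Choose nonzero $c_k\in K$ decreasing so fast that
\begin{equation}\label{fast}
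\eta_N:=\sum_{k>N}|c_k|(1+\|\theta_k\|)<\infty,\qquad
\lim_{N\to\infty}D_N^4\,\eta_N=0.
\end{equation}
It suffices to take $|c_k|(1+\|\theta_k\|)\leq2^{-k}\min_{N\leq k}D_N^{-4}$.
\bigskip

{\bf 2.} Let $U,V$ be finite-dimensional vector spaces over $K$, with bases,
and let $\vf=(\vf_0,\vf_1,\ldots)$ be a bounded sequence of linear maps
$U\to V$. Denote by $i(k)$ the exponent of $2$ in the integer $k\geq1$. We need
only that $i(k)$ takes each value $0,1,2,\ldots$ infinitely often. Define a
bundle $E(\vf)$ by the transition matrix
\begin{equation}\label{G}
G_\vf=\mat{z^{-\ell}\,1_V}{f_\vf}{0}{1_U},\qquad
f_\vf=\sum_{k\geq1}c_k\theta_k\,\vf_{i(k)},
\end{equation}
acting on $V\oplus U$. The series converges by (\ref{fast}), and its spectrum
lies in $(-\ell,0)$. The spectrum of $G_\vf$ lies in $[-\ell,0]$, and that of
$$
G_\vf^{-1}=\mat{z^\ell\,1_V}{-z^\ell f_\vf}{0}{1_U}
$$
lies in $[0,\ell]$. The bundle $E(\vf)$ is an extension of $U\otimes\cO$ by
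$V\otimes\cO(-\ell)$.
\bigskip

{\bf 3.} Let $f_N$ be the sum of the first $N$ terms of $f_\vf$, and let $G_N$
be the matrix (\ref{G}) with $f_N$ in place of $f_\vf$. Then
\begin{equation}\label{tail}
\|G_\vf-G_N\|=O(\eta_N),\qquad\|G_\vf^{-1}-G_N^{-1}\|=O(\eta_N).
\end{equation}
Here and below the implied constants are independent of $N$. To clear the
denominators we introduce
$$
S_N=\sum_{k\leq N}c_kQ_{N,k}\,\vf_{i(k)},\qquad
\tau_N=\bigl(Q_N1_V,\ S_N\bigr),\qquad
\sigma_N=\col{-S_N}{Q_N1_U}.
$$

\begin{prop}\label{clear}
{\rm(i)} The matrices $\tau_N$ and $\sigma_N$ have spectrum in $[0,\de]$ and
norm $O(D_N)$.

{\rm(ii)} The spectrum of $\tau_NG_N$ lies in $(-\infty,\de-\ell]$. The
spectrum of $G_N^{-1}\sigma_N$ lies in $(-\infty,\de]$.

{\rm(iii)} For $j\leq N$ we have $Q_N[j]=0$ and
$S_N[j]=c_j\,Q_{N,j}[j]\,\vf_{i(j)}$.
\end{prop}
{\it Proof.} Part (i) holds because $\sum\ve_k\leq\de$, $\sum|c_k|<\infty$ and
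$\vf$ is bounded. By (\ref{geom}),
$$
R_N:=Q_Nf_N+S_N=\sum_{k\leq N}c_kQ_{N,k}\,w_k^{-m_k}\vf_{i(k)}.
$$
The exponents in the $k$th term are at most
$(\de-\ve_k)+(\ve_k-\ell)=\de-\ell$. Now (ii) follows from
$$
\tau_NG_N=\bigl(z^{-\ell}Q_N1_V,\ R_N\bigr),\qquad
G_N^{-1}\sigma_N=\col{-z^\ell R_N}{Q_N1_U}.
$$
Part (iii) follows from (\ref{zeros}), since $q_j$ divides $Q_N$ and all
$Q_{N,k}$ with $k\neq j$. $\Box$

\section{Stable bundles and their morphisms}

{\bf 1.} We can now state the main result.

\begin{theor}\label{t1}
The following holds in each of the cases {\rm(W)}, {\rm(C)}, {\rm(P)}.

{\rm(a)} Let $n\geq2$, $d\in\G$, and let $\lm_0\leq-|d|$ be a real number.
There are bundles $E_\xi$ of rank $n$ and degree $d$, indexed by all bounded
sequences $\xi$ in $K^{n-1}$, such that
\begin{equation}\label{van}
\Hom(\cO(\lm),\Lambda^rE_\xi)=0\quad\mbox{for }0<r<n,\quad\lm\geq\lm_0,
\end{equation}
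\begin{equation}\label{orth}
\End(E_\xi)=K,\qquad\Hom(E_\xi,E_{\xi'})=0\quad\mbox{for }\xi\neq\xi'.
\end{equation}
In particular, these bundles are stable, have no nonzero sections, and are
pairwise nonisomorphic.

{\rm(b)} For every $m$ there is a fully faithful $K$-linear functor from
finite-dimensional modules over the free algebra
$K\langle x_1,\ldots,x_m\rangle$ to bundles of degree zero. It sends a module
$M$ to a bundle of rank $2\dim M$.
\end{theor}
The proof rests on two lemmas, which describe the maps from line bundles to
$E(\vf)$ and the maps between two bundles of this form.
\bigskip

{\bf 2.} We begin with the maps from line bundles.

\begin{lem}\label{l1}
Let $\lm\in\G$, $\lm>\de-\ell$, and let $s_\pm=(v_\pm,u_\pm)^T$ be a morphism
$\cO(\lm)\to E(\vf)$, written according to $V\oplus U$. Then $\vf_iu_+=0$ for
all $i$. If $\bigcap_i\ker\vf_i=0$, the morphism is zero.
\end{lem}
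{\it Proof.} The column $s_+=z^{-\lm}G_\vf s_-$ has spectrum in $[0,|\lm|]$.
Put
$$
g_N=\tau_Ns_+,\qquad h_N=z^{-\lm}\tau_NG_Ns_-.
$$
By Proposition \ref{clear}, the spectrum of $g_N$ lies in $[0,|\lm|+\de]$, and
the spectrum of $h_N$ is bounded above by $\de-\ell-\lm<0$. Both bounds are
independent of $N$. By (\ref{tail}),
$$
\|g_N-h_N\|=\|z^{-\lm}\tau_N(G_\vf-G_N)s_-\|=O(D_N\eta_N).
$$
Fix $j$. Proposition \ref{ev}(i) gives $g_N[j]=O(D_N\eta_N)$. On the other
hand, Proposition \ref{clear}(iii) shows that for $N\geq j$
$$
g_N[j]=c_j\,Q_{N,j}[j]\;\vf_{i(j)}u_+[j].
$$
Therefore $c_j\,\vf_{i(j)}u_+[j]=O(D_N^2\eta_N)$. The left side does not
depend on $N$, so it vanishes by (\ref{fast}).

Thus, for each $i$, the column $\vf_iu_+$ is killed by $e_t$ for the infinitely
many values $t=\ve_j\in(0,\de]$ with $i(j)=i$. By Proposition \ref{ev}(ii) it
is zero.

If the $\vf_i$ have no common kernel, all coefficients of $u_+$ vanish. Then
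(\ref{sec}) gives $u_-=0$ and $z^\lm v_+=z^{-\ell}v_-$. Since $\lm>-\ell$, it
follows that $v_\pm=0$. $\Box$
\bigskip

{\bf 3.} Let $\vf'$ be a second bounded sequence, consisting of maps
$U'\to V'$. We use the same $\ell,\ve_k,c_k$ for it and mark the corresponding
objects by a prime. Write a morphism $E(\vf)\to E(\vf')$ in block form:
$$
\Phi_\pm=\mat{X_\pm}{Y_\pm}{Z_\pm}{T_\pm}:\ V\oplus U\to V'\oplus U'.
$$

\begin{lem}\label{l2}
{\rm(i)} Every morphism satisfies $\vf'_iZ_+\vf_i=0$ for all $i$.

{\rm(ii)} The morphisms with $Z_+=0$ are exactly the constant matrices
$\Phi_+=\Phi_-=\di(X,T)$ such that $X\vf_i=\vf'_iT$ for all $i$.
\end{lem}
{\it Proof.} (i) The matrix $\Phi_+=G_{\vf'}\Phi_-G_\vf^{-1}$ has spectrum in
$[0,\ell]$. Put
$$
g_N=\tau'_N\Phi_+\sigma_N,\qquad
h_N=(\tau'_NG'_N)\,\Phi_-\,(G_N^{-1}\sigma_N).
$$
By Proposition \ref{clear}, the spectrum of $g_N$ lies in $[0,\ell+2\de]$, and
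the spectrum of $h_N$ is bounded above by $2\de-\ell<0$. By (\ref{tail}),
$$
\|g_N-h_N\|=
\|\tau'_N(G_{\vf'}\Phi_-G_\vf^{-1}-G'_N\Phi_-G_N^{-1})\sigma_N\|
=O(D_N^2\eta_N).
$$
Hence $g_N[j]=O(D_N^2\eta_N)$ for fixed $j$, by Proposition \ref{ev}(i). For
$N\geq j$ we have $Q_N[j]=0$, so only the block $Z_+$ contributes to $g_N[j]$:
$$
g_N[j]=-S'_N[j]\,Z_+[j]\,S_N[j]
=-c_j^2\,Q_{N,j}[j]^2\;\vf'_{i(j)}Z_+[j]\,\vf_{i(j)}.
$$
Thus $c_j^2\,\vf'_{i(j)}Z_+[j]\,\vf_{i(j)}=O(D_N^4\eta_N)$, and it vanishes by
(\ref{fast}). Proposition \ref{ev}(ii) now gives $\vf'_iZ_+\vf_i=0$.

(ii) Equation (\ref{mor}) reads
$$
\mat{z^{-\ell}X_+}{X_+f_\vf+Y_+}{z^{-\ell}Z_+}{Z_+f_\vf+T_+}=
\mat{z^{-\ell}X_-+f_{\vf'}Z_-}{z^{-\ell}Y_-+f_{\vf'}T_-}{Z_-}{T_-}.
$$
The constant matrices in the statement satisfy it. Conversely, let $Z_+=0$.
Then $Z_-=0$, and $X_+=X_-=X$ and $T_+=T_-=T$ are constant. The remaining
equation is
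$$
(Xf_\vf-f_{\vf'}T)+Y_+-z^{-\ell}Y_-=0.
$$
Its three terms have spectra in the disjoint intervals $(-\ell,0)$,
$[0,\infty)$ and $(-\infty,-\ell]$. So each of them is zero.

Put $\psi_i=X\vf_i-\vf'_iT:U\to V'$. We have just shown that $f_\psi=0$. Hence
every $u\in U$ gives a section $s_\pm=(0,u)^T$ of $E(\psi)$. Lemma \ref{l1}
with $\lm=0$ shows that $\psi_iu=0$ for all $i$. $\Box$
\bigskip

{\bf 4.} {\it Proof of Theorem \ref{t1}(a).} Take $\de=1$. Choose a positive
$b\in\G$ so large that $1-b<\lm_0$ and $nb+d>2$, and put
$$
\ell=nb+d,\qquad a=\ell-b.
$$
Let $U=Ku_0$ and $V=K^{n-1}$. Let $v_0,v_1,\ldots$ be the sequence in $V$
which consists of the standard basis $v_0,\ldots,v_{n-2}$ followed by $\xi$.
Define
$$
\vf_i(u_0)=v_i,\qquad E_\xi=E(\vf)\otimes\cO(a).
$$
This bundle has rank $n$. The determinant of its transition matrix is
$z^{na-(n-1)\ell}=z^d$.

Let $0<r<n$. We have
$\Lambda^r(V\oplus U)=\Lambda^rV\oplus(\Lambda^{r-1}V\wedge u_0)$. The matrix
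$\Lambda^rG_\vf$ multiplies the first summand by $z^{-r\ell}$, and on the
second it acts by
$$
y\wedge u_0\mapsto z^{-(r-1)\ell}\,(y\wedge f_\vf u_0+y\wedge u_0).
$$
Consequently
$$
\Lambda^rE_\xi=E(\vf^{(r)})\otimes\cO(ra-(r-1)\ell),\qquad
\vf_i^{(r)}:\Lambda^{r-1}V\to\Lambda^rV,\quad y\mapsto y\wedge v_i.
$$
The $v_i$ span $V$ and $r-1<\dim V$, so the maps $\vf_i^{(r)}$ have no common
kernel. By Lemma \ref{l1} there is no nonzero morphism
$\cO(\lm)\to\Lambda^rE_\xi$ when
$$
\lm>\de-\ell+ra-(r-1)\ell=1-rb.
$$
Since $1-rb<\lm_0$, this proves (\ref{van}). Stability follows from
(\ref{hoppe}), because $\lm_0\leq-|d|\leq rd/n$. The absence of sections is the
case $r=1$, $\lm=0$.

A morphism $E_\xi\to E_{\xi'}$ is the same as a morphism $E(\vf)\to E(\vf')$.
For $i\leq n-2$ we have $v'_i=v_i$, and Lemma \ref{l2}(i) gives $Z_+v_i=0$.
Hence $Z_+=0$. By Lemma \ref{l2}(ii) the morphism is $\di(X,T)$, where
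$T\in K$ and $Xv_i=Tv'_i$ for all $i$. The equations with $i\leq n-2$ give
$X=T\cdot1_V$. The others give $T(\xi-\xi')=0$. This proves (\ref{orth}).
\bigskip

{\bf 5.} {\it Proof of Theorem \ref{t1}(b).} Take $\de=1$ and $\ell=2b$, where
$b\in\G$, $b>1$. For a module $M$ put $U=V=M$. Let $\vf_0=1_M$, let $\vf_i$ be
the action of $x_i$ for $1\leq i\leq m$, and let $\vf_i=0$ for $i>m$. We send
$M$ to $E(\vf)\otimes\cO(b)$, which has degree zero, and a homomorphism $X$ to
$\di(X,X)$. This functor is $K$-linear and faithful.

For any morphism between two such bundles, Lemma \ref{l2}(i) with $i=0$ gives
$Z_+=0$. In Lemma \ref{l2}(ii) the equation with $i=0$ says that $X=T$, and the
others say that $X$ is a homomorphism of modules. So the functor is full.
$\Box$

\begin{cor}
Every finite-dimensional associative unital $K$-algebra $R$ is the endomorphism
algebra of a bundle of degree zero and rank $2\dim R$.
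\end{cor}
{\it Proof.} Take $M=R$, with the $x_i$ acting as right multiplications by the
elements of a basis. The endomorphisms of this module are the left
multiplications. $\Box$

\section{Factorization on ordered groups}

{\bf 1.} Now let $\G$ be any linearly ordered abelian group. Its Wiener algebra
is a subalgebra of the continuous functions on the compact dual group
$\widehat\G$. In either algebra, $A_+$ and $A_-$ are the closed spans of the
$z^\ga$ with $\ga\geq0$ and $\ga\leq0$ respectively. Formulas (\ref{fact}),
(\ref{mor}) and (\ref{sec}) keep their meaning.

\begin{theor}\label{t2}
Let $n\geq2$. Every invertible $n\times n$ matrix over the Wiener algebra of
$\G$ has a factorization {\rm(\ref{fact})} in this algebra if and only if $\G$
is cyclic. If $\G$ is not cyclic, there is such a matrix, of determinant one,
which has no factorization even with continuous factors.
\end{theor}
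{\it Proof.} The case $\G=0$ is trivial, and the case $\G\simeq\bZ$ is the
theorem of Gohberg and Krein \cite{GK} recalled in the Introduction.

Suppose that $\G$ is archimedean and not cyclic. By H\"older's theorem it is
order isomorphic to a dense subgroup of $\bR$. Apply Theorem \ref{t1}(a) in
case (C) with $d=\lm_0=0$. The transition matrix of $E_\xi$ has determinant
one. In a factorization we would have $\sum\kappa_i=0$, so some
$\kappa_i\geq0$. This would give a nonzero morphism $\cO(\kappa_i)\to E_\xi$,
contrary to (\ref{van}).

If $\G$ is not archimedean, we use the classical jump of partial indices in a
family \cite{GK}. Choose $\alpha,\beta>0$ in $\G$ with $m\alpha<\beta$ for all
integers $m$. The elements $\ga$ with $|\ga|\leq m\alpha$ for some $m$ form a
convex subgroup $\Delta$. The quotient $\G/\Delta$ is ordered, and the image
$\bar\beta$ of $\beta$ is positive. Put
$$
G=\mat{z^{-\beta}}{1-z^\alpha}{0}{z^\beta}\oplus1_{n-2}.
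$$
For $\omega\in\widehat\G$, the restriction of functions to the coset
$\omega\Delta^\perp$ is a continuous homomorphism
$\pi_\omega:z^\ga\mapsto\omega(\ga)z^{\bar\ga}$. It respects $A_\pm$. If $G$
had a factorization, all the matrices $\pi_\omega G$ would define the same
bundle $\bigoplus\cO(\bar\kappa_i)$ up to isomorphism.

For $\omega=1$ this bundle has $\cO(\bar\beta)$ as a summand. Now take $\omega$
with $c=1-\omega(\alpha)\neq0$. Then the bundle is trivial, because
$$
\mat{z^{-\bar\beta}}{c}{0}{z^{\bar\beta}}=
\mat{1}{0}{c^{-1}z^{\bar\beta}}{1}\mat{z^{-\bar\beta}}{c}{-c^{-1}}{0}.
$$
This is impossible, since $\Hom(\cO(\bar\beta),\cO)=0$. $\Box$
\bigskip

{\bf 2.} We finish with an explicit example. Let $K=\bC$ and
$\bZ[1/2]\subset\G\subset\bR$. In Section 3 take
$$
\ell=4,\qquad\de=1,\qquad\ve_k=2^{-k},\qquad c_k=2^{-k^3}.
$$
Then $\|q_k\|\leq3$ and $1+\|\theta_k\|\leq2^{k+2}$. For $j\neq k$ the number
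$y=\ve_k(\ve_j-\ve_k)$ satisfies $4^{-k}/2\leq|y|\leq1$, and so
$$
|q_k[j]|=|1-2^{-y}|\geq|y|/2\geq4^{-k-1}.
$$
It follows that $D_N\leq2^{N^2+3N}$, while $\eta_N=O(2^{-N^3})$. Thus
(\ref{fast}) holds. With $U=V=\bC$ and all $\vf_i=1$, the bundle
$E(\vf)\otimes\cO(2)$ has the transition matrix
\begin{equation}\label{ex}
G=\mat{z^{-2}}{F}{0}{z^2},\qquad
F=\sum_{k=1}^\infty\ \sum_{m=1}^{2^{k+2}-1}2^{-k^3-m/4^k}\,z^{2-m/2^k}.
\end{equation}
By Lemma \ref{l1}, the problem $z^\lm s_+=Gs_-$ has no nonzero solution for any
$\lm>-1$. This remains true for $\G=\bR$ in case (C), that is, for arbitrary
almost periodic columns $s_\pm$ with nonnegative and nonpositive frequencies
respectively.

The conjecture in \cite{V} asserts that every invertible matrix over the Wiener
algebra of $\bQ$ equals $h_-^{-1}\di(z^{\kappa_1},\ldots,z^{\kappa_n})h_+$ with
$h_\pm\in\GL_n(A_\pm)$. The transpose of (\ref{ex}) is a counterexample. Its
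spectrum is bounded, so it is holomorphic on the whole solenoidal line with $0$
and $\infty$ removed. Hence the conjecture also fails for holomorphic
transition matrices.

\end{document}
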